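\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newcommand{\loc}{\chi_{\rm loc}}
\newcommand{\DP}{\chi_{\rm DP}}
\newcommand{\eps}{\varepsilon}
\title{A quadratic bound on the gap between DP-chromatic number and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree $\Delta\ge1$ and chromatic number $\Delta+1-k$. We prove that its DP-chromatic number, and hence its list chromatic number, is at most $\chi(G)+Ck^2/\Delta$ for an absolute constant $C$. Up to the value of $C$ this is best possible for all $4\sqrt\Delta\le k\le\Delta/2$, even for list coloring. For $k<\sqrt{\Delta/C}$ it gives $\DP(G)=\chi(G)$. The proof uses only the chromatic numbers of closed neighborhoods, and it also applies to signed graphs whose underlying graph is simple.
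\end{abstract}

\section{Introduction}

Following Ohba \cite{Ohba}, we call a graph $G$ \emph{chromatic-choosable} when $\chi_l(G)=\chi(G)$, where $\chi_l$ is the list chromatic number. Ohba predicted that this happens whenever the chromatic number is large compared with the order, and Noel, Reed and Wu confirmed it.

\begin{thm}\cite{NRW}\label{NRW}
Every graph $G$ on at most $2\chi(G)+1$ vertices satisfies $\chi_l(G)=\chi(G)$.
\end{thm}

Noel, West, Wu and Zhu \cite{NWWZ} bounded $\chi_l$ for graphs with more vertices, and Wang and Qian \cite{WQ} carried Theorem \ref{NRW} over to signed graphs. Both list coloring and signed coloring are special cases of DP-coloring \cite{DP,KO}. For this notion, Bernshteyn, Kostochka and Zhu \cite{BKZ} proved that $\DP(G)=\chi(G)$ if $|V(G)|-\chi(G)$ is at most a small multiple of $\sqrt{|V(G)|}$.

Here we replace the order by the maximum degree $\Delta$, so that the graph may be arbitrarily large. We determine how fast the gap between the parameters can grow as $\chi$ moves away from $\Delta+1$.

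All graphs are finite and simple. A \emph{$c$-fold cover} of $G$ consists of disjoint $c$-sets $L(v)$, $v\in V(G)$, and a graph $H$ on their union whose edge set is a union of matchings, one between $L(u)$ and $L(v)$ for each $uv\in E(G)$. The vertices of $H$ are called \emph{cells}. A \emph{coloring} is an independent set of $H$ with one cell in each list $L(v)$. The \emph{DP-chromatic number} $\DP(G)$ is the least $c$ for which every $c$-fold cover has a coloring. Let $\loc(G)$ be the largest chromatic number of a closed neighborhood in $G$. Then $\loc\le\chi\le\chi_l\le\DP$. Our main result bounds the last of these parameters in terms of the first.

\begin{thm}\label{main}
There is a constant $C$ such that the following holds for all integers $\Delta\ge1$ and $k\ge0$. If $G$ has maximum degree at most $\Delta$ and $\loc(G)\le\Delta+1-k$, then
\[
\DP(G)\le \Delta+1-k+\frac{Ck^2}{\Delta}.
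\]
In particular, $\DP(G)\le\chi(G)+C(\Delta+1-\chi(G))^2/\Delta$.
\end{thm}

The order of the error term cannot be improved, even for the weaker parameters.

\begin{thm}\label{sharp}
Let $4\sqrt\Delta\le k\le\Delta/2$ and $q=\Delta+1-k$. There are graphs $G_1$ and $G_2$ of maximum degree at most $\Delta$ such that $\chi(G_1)=\loc(G_2)=q$, while $\chi_l(G_1)$ and $\chi(G_2)$ both exceed $q+k^2/(336\Delta)$.
\end{thm}

The closest earlier result is due to Molloy and Reed \cite{MR} and concerns ordinary coloring. For large $\Delta$ and $k\le\sqrt\Delta-3$, they proved that $\loc(G)\le\Delta+1-k$ implies $\chi(G)\le\Delta+1-k$. The case $k=2$ is the Borodin--Kostochka conjecture for large $\Delta$, first proved by Reed \cite{Reed99}. That case was extended to list coloring by Choi, Kierstead and Rabern \cite{CKR}, and recently to DP-coloring by Dvo\v r\'ak, Kang and Mik\v san\'ik \cite{DKM}.

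For $k<\sqrt{\Delta/C}$ the error term in Theorem \ref{main} is less than $1$. Thus
\[
\chi(G)>\Delta+1-\sqrt{\Delta/C}\quad\text{implies}\quad \DP(G)=\chi_l(G)=\chi(G).
\]
Up to constants, this contains the theorems of \cite{BKZ} and \cite{DKM} and extends that of \cite{MR} to DP-coloring. We do not recover the exact threshold of \cite{MR}. On the other hand, Theorem \ref{main} covers every $k$ beyond this threshold, where we know of no earlier bound with error $O(k^2/\Delta)$ even for $\chi$.

Our proof also gives a signed version. Let $\Sigma=(G,\sigma)$ be a signed graph, where $\sigma\colon E(G)\to\{\pm1\}$. A zero-free coloring is a map $f$ to the nonzero integers with $f(u)\ne\sigma(uv)f(v)$ for each edge $uv$. As in \cite{WQ}, $\chi^*(\Sigma)$ is the least even number $2j$ for which the colors $\pm1,\dots,\pm j$ suffice, and $\chi_l^*(\Sigma)$ is the least even number for which arbitrary zero-free lists of that size suffice.

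\begin{thm}\label{signed}
If $\Sigma$ has a simple underlying graph of maximum degree $\Delta\ge1$, then
$\chi_l^*(\Sigma)\le\chi^*(\Sigma)+2C(\Delta+1-\chi^*(\Sigma))^2/\Delta$.
\end{thm}

Both upper bounds come from one statement about covers. Given a cover of $G$, the \emph{link} of a vertex $w$ is the graph on $N(w)$ in which $p$ and $p'$ are adjacent when some triangle of $H$ meets $L(w)$, $L(p)$ and $L(p')$.

\begin{thm}\label{cover}
There are constants $D$ and $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$ and $\Delta^{1/3}\le k\le\Delta/D$, and put
\[
q=\Delta+1-k,\qquad m=\lceil Dk^2/\Delta\rceil,\qquad c=q+3(m-1).
\]
If $G$ has maximum degree at most $\Delta$, then every $c$-fold cover of $G$ whose links are all $(q-1)$-colorable has a coloring.
\end{thm}

\begin{lem}
Theorem \ref{cover} implies Theorems \ref{main} and \ref{signed}.
\end{lem}
\begin{proof}
Let $C$ be large in terms of $D$ and $\Delta_0$, and let $q=\Delta+1-k$. We claim that a $(q+\lfloor Ck^2/\Delta\rfloor)$-fold cover with $(q-1)$-colorable links has a coloring. If $k\le0$ or $Ck\ge\Delta$, the lists have more than $\Delta$ cells and we color greedily. Otherwise $\Delta>C$. If $k\ge\Delta^{1/3}$, we apply Theorem \ref{cover}, using $3(m-1)<3Dk^2/\Delta$. If $k<\Delta^{1/3}$, we first increase $\Delta$ and $k$ by the least common amount that makes $k\ge\Delta^{1/3}$. This leaves $q$ unchanged and gives $m=1$. The claim follows.

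If $G[N[w]]$ is $q$-colorable, then the link of $w$ is $(q-1)$-colorable in every cover. This gives Theorem \ref{main}.

A zero-free list assignment of $\Sigma$ defines a cover in which color $x$ at $u$ is matched with color $\sigma(uv)x$ at $v$. A triangle of this cover over $w,p,p'$ forces $\sigma(pp')=\sigma(wp)\sigma(wp')$. Hence, if $f$ is a zero-free coloring with $q=\chi^*(\Sigma)$ colors, then $p\mapsto\sigma(wp)f(p)$ properly colors the link of $w$ and avoids $f(w)$. Theorem \ref{signed} follows from the claim, since rounding up to an even number at most doubles the integer $\lfloor Ck^2/\Delta\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{cover}}

The general plan comes from Reed \cite{Reed98} and Molloy and Reed \cite{MR}. Vertices with sparse neighborhoods are helped by a random partial coloring, and near-cliques are colored last. For covers we must first show that each near-clique carries something like a common set of colors (Section \ref{ss:structure}), a phenomenon that also underlies \cite{BKZ}. We must then compensate for the colors on which this description fails (Sections \ref{ss:tree} and \ref{ss:random}). Three steps of the proof cost $m-1$ colors each.

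We take $D$ large, and then $\Delta_0$ large in terms of $D$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $D$. We repeatedly use
\[
k\le\Delta/D,\qquad k^2\le m\Delta/D .
\]

Let $G$, with its cover $(L,H)$, be a counterexample with as few vertices as possible. The hypotheses pass to induced subgraphs, so $G-v$ has a coloring for each $v$. Hence every degree is at least $c$, and $\Delta-k<c\le\Delta$. In a partial coloring, we call its cells \emph{chosen}. A cell is \emph{blocked} if it has a chosen neighbor, and \emph{available} if it is not blocked and its vertex is uncolored.

\subsection{Probabilistic tools}

We use the Local Lemma in the following form \cite{ES,AS}. Suppose each event $E$ in a finite family has a set $\Gamma(E)$ of events and a number $p_E$, such that $E$ has probability at most $p_E$ conditional on the failure of any set of events outside $\Gamma(E)$. If there are $x_E\in[0,1)$ with $p_E\le x_E\prod_{E'\in\Gamma(E)}(1-x_{E'})$ for all $E$, then with positive probability no event occurs. It suffices that $p_E\le p$, $|\Gamma(E)|\le d$ and $4pd\le1$, where $d\ge1$.

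In particular, suppose that independent choices are made at the vertices of $G$, and that each vertex has $\Delta^{O(1)}$ events, each determined within bounded distance of it. If these events have probability $e^{-\Omega(\log^2\Delta)}$, then all of them can be avoided. We call such events \emph{negligible}.

The Chernoff bound says that a sum of independent variables in $[0,b]$ with mean at most $\mu$ differs from its mean by $\delta\mu$ or more with probability at most $2e^{-\delta^2\mu/(3b)}$, for $0<\delta\le1$.

We also need a special case of the Kim--Vu inequality \cite{KV}. Let $P$ be a multilinear polynomial of degree at most $3$, with nonnegative coefficients, in $n$ independent indicator variables. Suppose $\mathbb EP\le\mu$, where $\mu\ge1$, and every partial derivative of positive order has expectation $O(1)$. Then for $\theta>1$ we have $|P-\mathbb EP|=O(\theta^3\sqrt\mu)$ with probability $1-O(n^2e^{-\theta})$.

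The next lemma is in the spirit of the frugal colorings of Hind, Molloy and Reed \cite{HMR}. Put $\gamma=10^{-4}$, $M=10^8$ and $\lambda=\gamma/(4M)$.

\begin{lem}\label{load}
Consider finitely many tasks, where task $J$ has a finite set $O_J$ of options, and some pairs of options of different tasks are incompatible. Each option $o$ has weights $b_y(o)\ge0$, with $y$ ranging over a finite set. Suppose there are numbers $s_J>0$ such that

\textup{(a)} however options are chosen for any set of other tasks, at least $s_J$ options of $J$ are compatible with all of them,

\textup{(b)} $\sum_{o\in O_J}\sum_y b_y(o)\le10s_J$ for each $J$, and

\textup{(c)} $\sum_J\sum_{o\in O_J}b_y(o)/s_J\le\lambda$ for each $y$.

\noindent Then we can choose pairwise compatible options, one for each task, so that for every $y$ at most one of them has $b_y>\gamma$, and those with $b_y\le\gamma$ have total $b_y$ at most $3\gamma$.
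\end{lem}
\begin{proof}
By (a), compatible choices exist. Take one uniformly at random. Given the options of all other tasks, each option of $J$ has probability at most $1/s_J$.

Let $S_0(y)$ be the set of options with $b_y>\gamma$. For $i\ge1$, let $S_i(y)$ be the set of options with $\gamma4^{-i}<b_y\le\gamma4^{1-i}$. Put $\mu_i(y)=\sum_J|O_J\cap S_i(y)|/s_J$. By (c), $\sum_{i\ge0}\gamma4^{-i}\mu_i(y)\le\lambda$. Let $n_0(y)=1$, and let $n_i(y)=\lfloor M\mu_i(y)\rfloor+i$ for $i\ge1$. Since
\[
\sum_{i\ge1}\gamma4^{1-i}n_i(y)\le4M\lambda+2\gamma=3\gamma,
\]
it is enough to choose at most $n_i(y)$ options from each $S_i(y)$.

For every set of $n_i(y)+1$ options in $S_i(y)$ from distinct tasks, let $E$ be the event that all are chosen. Let $\Gamma(E)$ consist of the events sharing a task with $E$. We may take $p_E=\prod1/s_J$ and we put $x_E=\prod2/s_J$, both products being over the tasks of $E$. Fix $J$. By (b), at most $10s_J4^i/\gamma$ pairs $(o,y)$ have $o\in O_J\cap S_i(y)$. The events belonging to one such pair have total $x_E$ at most
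$(2/s_J)(2\mu_i(y))^{n_i(y)}/n_i(y)!$.
Hence the events involving $J$ have total $x_E$ at most
\[
\frac{20}{\gamma}\Big(\frac{2\lambda}{\gamma}+\sum_{i\ge1}4^i\Big(\frac6M\Big)^i\Big)<\frac12 .
\]
The product of $1-x_E$ over these events is therefore at least $1/2$, and the Local Lemma applies.
\end{proof}

\subsection{Properties of $G$ and $H$}\label{ss:structure}

A vertex is \emph{dense} if its neighborhood contains at most $10^5k\Delta$ nonadjacent pairs. Write $d_X(v)=|N(v)\cap X|$. The first lemma is a version of Reed's decomposition \cite{Reed98}.

\begin{lem}\label{blocks}
There are disjoint sets of vertices, called \emph{blocks}, which together contain all dense vertices and have the following properties. For $v$ in a block $X$, put $e(v)=\Delta-d_X(v)$.

\textup{(a)} $|X|=\Delta\pm O(k)$, and some $z\in X$ has $e(z)=O(k)$.

\textup{(b)} $X$ contains $O(k\Delta)$ nonadjacent pairs, and $\sum_{v\in X}e(v)\le Kk\Delta$ for an absolute constant $K\ge1$.

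\textup{(c)} $e(v)\le0.021\Delta$ for $v\in X$, and $d_X(v)\le0.981\Delta$ for $v\notin X$.
\end{lem}
\begin{proof}
If $z$ is dense, then $O(k\Delta)$ edges leave $N(z)$. If $z'$ is also dense and $i=|N(z)\cap N(z')|$, then at least $i(d(z')-i)-O(k\Delta)$ of these edges lie inside $N(z')$. So $i=O(k)$ or $i=\Delta-O(k)$.

Take a maximal set of dense vertices for which the first alternative holds pairwise. For each member $z$, let $X$ be the set of vertices with at least $0.98\Delta$ neighbors in $N(z)$. These sets are disjoint, and by maximality they contain all dense vertices. Counting the nonadjacent pairs in $N(z)$ and the edges leaving $N(z)$ shows that $X$ and $N(z)$ differ in $O(k)$ vertices. Properties (a)--(c) follow.
\end{proof}

Note that $v\in X$ has at most $e(v)$ neighbors outside $X$. For $x\in L(v)$ and $p,p'\in N(v)$, call $(x,p,p')$ \emph{closed} if some triangle of $H$ contains $x$ and meets $L(p)$ and $L(p')$.

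\begin{lem}\label{twist}
Let $v$ lie in a block $X$, and let $Q=N(v)\cap X$. There is a set $L'(v)\subseteq L(v)$ of size at least $|Q|-2k$ such that all but $O(k\Delta^2)$ triples in $L'(v)\times Q\times Q$ are closed.
\end{lem}
\begin{proof}
Let $\phi$ be a coloring of $G-v$. All $c$ cells of $L(v)$ are blocked, so at least $2c-\Delta$ of them have exactly one chosen neighbor. Let $Q'$ be the set of $p\in Q$ such that $\phi(p)$ is the only chosen neighbor of some cell $x_p\in L(v)$. Then $|Q\setminus Q'|\le2(\Delta-c)\le2k$. Put $L'(v)=\{x_p:p\in Q'\}$.

For $p\in Q'$, every cell of $L(p)$ other than $\phi(p)$ is blocked. Otherwise we could recolor $p$ and give $x_p$ to $v$. Call $(p,p')\in Q'\times Q'$ \emph{clean} if $\phi(p')$ is the only chosen neighbor of some cell $a(p,p')\in L(p)$. By the same count, $(p,p')$ is clean for all but $2k$ neighbors $p'\in Q'$ of $p$. So all but $O(k\Delta)$ pairs are clean.

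Choose $p_1,p_2,p_3,p_4\in Q'$ independently and uniformly. With probability $1-O(k/\Delta)$ they are distinct and the cells
\[
a_1=a(p_1,p_2),\quad a_2=a(p_2,p_3),\quad a_3=a(p_3,p_1),\quad a_4=a(p_4,p_2)
\]
are defined. Consider the pairs
\[
a_1a_2,\quad a_2a_3,\quad a_3a_1,\quad a_4a_2,\quad a_4a_3,\quad a_3x_{p_2},\quad a_1x_{p_4},\quad a_2x_{p_4},\quad a_3x_{p_4}.
\]
In each pair, the second cell determines a vertex $p_i$ on which neither the first cell nor the list containing the second cell depends. For instance, given $p_1$ and $p_2$, the cell $a_1$ has at most one neighbor in $L(p_2)$, and this neighbor equals $a_2$ for at most one $p_3$. Thus each pair is an edge with probability $O(1/\Delta)$.

Suppose that none of them is an edge, and recolor $p_1,p_2,p_3$ with $a_1,a_2,a_3$. This gives another coloring of $G-v$. It must block $x_{p_2}$, and so $a_1x_{p_2}$ is an edge. Moreover $a_1a_4$ is an edge, since otherwise we could also recolor $p_4$ with $a_4$ and give $x_{p_4}$ to $v$.

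Hence each of $a_1x_{p_2}$ and $a_1a_4$ is an edge with probability $1-O(k/\Delta)$. So is $a_4x_{p_2}$, because $(p_4,p_2)$ has the same distribution as $(p_1,p_2)$. Therefore $(x_{p_2},p_1,p_4)$ is closed with probability $1-O(k/\Delta)$, which proves the lemma.
\end{proof}

Partition the cells of each block $X$ into $c$ \emph{columns}, each with one cell from every list of $X$. An edge of $H$ is \emph{straight} if its ends are in the same column. All other edges, including those leaving the block, are \emph{crooked}. We fix a partition with as many straight edges as possible. Put $\eps=10^{-6}$. A column is \emph{good} if it is incident with at most $\eps\Delta^2$ crooked edges, and \emph{bad} otherwise.

\begin{lem}\label{columns}
Let $X$ be a block.

\textup{(a)} For $v\in X$, the list $L(v)$ is incident with at least $c\,d_X(v)-(e(v)+O(k))\Delta$ straight edges and at most $(2e(v)+O(k))\Delta$ crooked edges.

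\textup{(b)} $X$ has $O(k)$ bad columns.

\textup{(c)} No cell of $X$ has more than $2\Delta/3$ neighbors in a column of $X$ other than its own.
\end{lem}
\begin{proof}
Take $z\in X$ with $e(z)=O(k)$. By Lemma \ref{twist}, a partition in which all edges from $L(z)$ to $X$ are straight has $c\binom{|X|}2-O(k\Delta^2)$ straight edges. Our partition has at least as many, so it has $O(k\Delta^2)$ crooked edges inside $X$.

Let $v\in X$ and $Q=N(v)\cap X$. By averaging, there is $p\in Q$ such that $L(p)$ meets $O(k\Delta)$ crooked edges inside $X$, and all but $O(k\Delta)$ triples $(x,p,p')$ with $x\in L'(v)$ and $p'\in Q$ are closed. Redistribute the cells of $L(v)$ among the columns so that all edges between $L(v)$ and $L(p)$ are straight. Each closed triple whose edge between $L(p)$ and $L(p')$ is straight now gives a straight edge from $x$ to $L(p')$. So $L(v)$ meets at least $|L'(v)||Q|-O(k\Delta)$ straight edges, and by maximality this was true before the change. Since $c-|L'(v)|\le e(v)+2k$ and $L(v)$ meets at most $c(d_X(v)+e(v))$ edges, (a) follows. Summing over $v$ gives (b).

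Suppose a cell $a\in L(v)$ has $\beta$ neighbors in another column $y$ of $X$, and let $a'$ be the cell of $L(v)$ in $y$. Each of $a$ and $a'$ meets at most $\Delta-\beta$ straight edges. Exchanging them creates at least $\beta$ straight edges. Hence $\beta\le2(\Delta-\beta)$, which is (c).
\end{proof}

The next lemma is the only place where the links are used. A column $y$ is \emph{valid} for $J\subseteq X$ if the cells of $J$ in $y$ are pairwise nonadjacent.

\begin{lem}\label{classes}
Each block $X$ can be partitioned into at most $q+m-1$ \emph{classes} so that all but $O(k)$ vertices form singleton classes. Moreover, each class $J$ has at least $c/3$ valid columns and satisfies
\[
k|J|\le\Delta/\sqrt D,\qquad \sum_{v\in J}e(v)\le0.042\Delta .
\]
\end{lem}
\begin{proof}
Define a graph $G_X$ on $X$ by joining two vertices when more than $2c/3$ straight edges run between their lists. Single vertices and nonadjacent pairs of $G_X$ meet the requirements for a class. So we are done if $|X|\le q$, or if $G_X$ has $|X|-q$ disjoint nonadjacent pairs. Otherwise, deleting a maximal family of such pairs leaves a clique $B$ of $G_X$ with $|X\setminus B|=O(k)$.

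For $S\subseteq X\setminus B$, let $\overline N(S)$ be the set of vertices in $B$ that are nonadjacent in $G_X$ to some vertex of $S$. Choose $S$ to maximize $|S|-|\overline N(S)|$. Put $T=S\cup\overline N(S)$ and $B'=B\setminus\overline N(S)$. Then $|T|\le2|S|=O(k)$. By the choice of $S$ and Hall's Theorem, the vertices of $X\setminus(B\cup S)$ can be paired with distinct $G_X$-nonneighbors in $B'$. This partitions $X\setminus T$ into $|B'|$ classes. It remains to partition $T$.

In $G_X$, each vertex of $B'$ is adjacent to all other vertices of $B'\cup T$. Hence $e(v)=O(k)$ for $v\in T$. Let $\nu(w,v)$ be the number of columns in which the cells of $w$ and $v$ are nonadjacent. By Lemma \ref{columns}(a), $\sum_{w\in B'}\nu(w,v)=O(k\Delta)$ for each $v\in T$. So we can fix $w\in B'$ with $\sum_{v\in T}\nu(w,v)=O(k^2)$.

The three edges of a triangle in $G_X$ are realized in a common column. Thus every edge of $G_X$ on $(B'\cup T)\setminus\{w\}$ belongs to the link of $w$. A $(q-1)$-coloring of this link therefore partitions $T$ into at most $q-|B'|$ sets that are independent in the link.

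Give $v\in T$ the weight $k+\nu(w,v)$. Cut each of these sets greedily into pieces, each a single vertex or of weight at most $\Delta/\sqrt D$, so that any two consecutive pieces together weigh more than $\Delta/\sqrt D$. The number of sets grows by $O(k^2\sqrt D/\Delta)$, which is less than $m$.

Let $J$ be a piece with at least two vertices. Then $k|J|\le\Delta/\sqrt D$ and $\sum_{v\in J}e(v)=O(k|J|)$. In all but $\Delta/\sqrt D$ columns, the cell of $w$ is adjacent to every cell of $J$. These columns are valid, because $J$ is independent in the link of $w$.
\end{proof}

A vertex $v$ of a block is \emph{plain} if $\{v\}$ is a class and $e(v)\le\eps\Delta$. All but $O(k)$ vertices of each block are plain.

Put $\rho=\lambda/(8K)$. Let $W_1$ be the set of vertices outside the blocks with fewer than $k/\rho$ neighbors in blocks, and let $W_2$ be the set of all other vertices outside the blocks. For $u\in W_1$, let $F(u)=N(u)\setminus W_1$. For $u\in W_2$, let $F(u)$ be the set of neighbors of $u$ in blocks.

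\begin{lem}\label{split}
There are disjoint sets $Y_1,Y_2\subseteq V(G)$ with the following properties.

\textup{(a)} Each block $X$ contains a set $A_X\subseteq Y_1$ of at least $0.49\Delta$ plain vertices, each with $e(v)=O(k)$. No cell of $X$ is adjacent to more than $0.7|A_X|$ cells of $A_X$ in a column other than its own.

\textup{(b)} Each vertex has at least $\rho\Delta/2$ neighbors in $Y_2$.

\textup{(c)} If $u\in W_1\cup W_2$ and $|F(u)|\ge12k$, then $|F(u)\setminus Y_1|\ge|F(u)|/3$.

\textup{(d)} For each block $X$, $\sum_{u\in Y_2\setminus X}d_X(u)\le2\rho Kk\Delta$.
\end{lem}
\begin{proof}
Independently put each vertex in $Y_1$ with probability $1/2$, in $Y_2$ with probability $\rho$, and otherwise in neither. By Lemma \ref{blocks}(b), each block $X$ has at least $0.99\Delta$ plain vertices with $e(v)\le200Kk$. Let $A_X$ consist of those in $Y_1$. By the Chernoff bound, with Lemma \ref{columns}(c) for (a) and with $b=\Delta$ for (d), each requirement fails with probability $e^{-\Omega(k)}$. These events are negligible.
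\end{proof}

\subsection{Compensating for bad columns}\label{ss:tree}

We would like to give each class a good column of its own, but there may be too few good columns. We make up the shortage by first coloring some vertices of $A_X$ with other cells. Each such cell can damage good columns. The next lemma shows that we still gain, and that there are many ways to proceed at every step. Put $h=\lceil m\Delta/10\rceil$.

\begin{lem}\label{tree}
There is an integer $R$ with $k\le R=O(k)$ such that each block $X$ has a rooted tree of depth at most $R$, labeled by partial colorings of $A_X$, with the following properties.

\textup{(a)} The root is the empty coloring. Each internal node $Z$ has $h$ children $Z\cup\{a\}$, where $a$ ranges over a set $C(Z)$ of $h$ cells.

\textup{(b)} If $Z$ is a leaf, then at least $c-|Z|-(m-1)$ good columns contain at least $|A_X|/10$ cells of $A_X$ not blocked by $Z$.
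\end{lem}
\begin{proof}
In this proof we consider only cells of $A_X$, so each column has $n=|A_X|$ cells. Let $r=O(k)$ be the number of bad columns. Given $Z$, let $\ell_y$ be the fraction of column $y$ blocked by $Z$. Call $y$ \emph{alive} if it is good and $\ell_y\le0.9$, and let $g$ be the number of alive columns. We make $Z$ a leaf if $|Z|+g>c-m$, which gives (b). We maintain
\begin{equation}\label{pot}
\sum_{y\text{ good}}\min\{\ell_y,0.9\}^2\le0.72|Z|.
\end{equation}
By (\ref{pot}), at most $8|Z|/9$ good columns are not alive, so $|Z|+g\ge c-r+|Z|/9$. Hence an internal node has $|Z|<9r$, and the depth is $O(k)$.

Let $Z$ be an internal node, and let $\ell$ be the sum of $\ell_y$ over the alive columns. A \emph{candidate} is an available cell in a column that is not alive. Each list has at most $|Z|$ blocked cells. If an uncolored vertex has $i$ blocked cells in alive columns, then it has at least $(c-g)-(|Z|-i)\ge m+i$ candidates. The total number of candidates is thus at least
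\[
m(n-|Z|)+n\ell-|Z|^2\ge n(m/2+\ell),
\]
where we used $|Z|^2=O(m\Delta/D)$.

For a candidate $a$ and an alive column $y$, let $\beta_y(a)$ be the fraction of $y$ adjacent to $a$. Then $\sum_y\beta_y(a)\le1$, and $\beta_y(a)\le0.7$ by Lemma \ref{split}(a). Since $y$ is good, $\sum_a\beta_y(a)\le\eps\Delta^2/n$. The average of $\sum_y\ell_y\beta_y(a)$ over all candidates is therefore at most $\eps\Delta^2/n^2\le5\eps$. At least half of the candidates, and so at least $nm/4\ge h$ of them, have $\sum_y\ell_y\beta_y(a)\le10\eps$. Let $C(Z)$ consist of $h$ such candidates. Adding one of them to $Z$ increases the left side of (\ref{pot}) by at most
\[
\sum_{y\text{ alive}}\big(\beta_y(a)^2+2\ell_y\beta_y(a)\big)\le0.7+20\eps\le0.72 .\qedhere
\]
\end{proof}

\subsection{A random partial coloring}\label{ss:random}

\begin{lem}\label{partial}
There is a partial coloring, coloring only vertices of $W_1$ and of the sets $A_X$, with the following properties.

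\textup{(a)} Each $u\in W_1$ has at least $\rho\Delta/4$ uncolored neighbors in $Y_2$.

\textup{(b)} If $u\in W_1$ and $|F(u)|<12k$, then every extension of the partial coloring leaves at least $3k$ cells of $L(u)$ unblocked.

\textup{(c)} Each block has $O(k)$ colored vertices and a set of good columns, called \emph{reserved}, that are at least as numerous as its uncolored classes. Each reserved column contains at least $0.04\Delta$ available cells of plain vertices.
\end{lem}
\begin{proof}
All the following choices are independent. Each cell of $W_1$ is \emph{marked} with probability $1/(100\Delta)$. At each of the times $1,\dots,4R$, each cell of each $A_X$ is \emph{selected} with probability $2/h$, and it is marked if it is ever selected. Every cell is marked with probability $O(1/(Dk))$.

In $W_1$ we choose each marked cell that is neither adjacent to, nor in the same list as, another marked cell of $W_1$. The cells chosen in the blocks will be specified below. We show that the failure of each requirement is negligible.

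A vertex of $W_1$ has a marked cell with probability at most $1/100$, and $A_X\cap Y_2=\emptyset$. So (a) follows from Lemma \ref{split}(b) and the Chernoff bound.

Let $u$ be as in (b). Extend the matchings at $L(u)$ to perfect matchings, and call two cells \emph{mates} if these match them to the same cell of $L(u)$. Let $P_2$ count the pairs of marked mates that belong to nonadjacent vertices of $N(u)\cap W_1$. As $u$ is not dense,
\[
\mu:=\mathbb EP_2\ge(10^5-12)k\Delta\cdot\frac{c}{(100\Delta)^2}\ge9k .
\]
Let $P_3$ count such pairs together with a third marked cell of $W_1$ that is a neighbor, a mate, or a member of the same list as one of the two. There are at most $5\Delta$ possible third cells, so $\mathbb EP_3\le\mu/20$. Once one cell of a pair or triple is fixed, each further cell has $O(\Delta)$ possibilities. Hence all partial derivatives of $P_2$ and $P_3$ of positive order have expectation $O(1)$.

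By the Kim--Vu inequality with $\theta=\log^2\Delta$, we have $P_2-P_3\ge\mu/2\ge4k$ apart from a negligible event. Then at least $4k$ cells of $L(u)$ are each matched to two chosen cells. Any extension blocks at most $\Delta-4k$ cells of $L(u)$, which gives (b).

Now fix a block $X$. A cell of $X$ is \emph{hit} if it has a marked neighbor outside $X$. Every vertex outside $X$ whose cells can be marked has $O(k)$ neighbors in $X$. Let $T$ be a set of cells of $X$ with $O(k|T|)$ edges leaving the block. The number of these edges that end at marked cells is a sum of independent terms of size $O(k)$, with mean $O(|T|/D)$. Thus
\begin{equation}\label{hit}
\Pr\big(\text{more than $|T|/1000$ cells of $T$ are hit}\big)\le e^{-\Omega(|T|/k)} .
\end{equation}

Apply (\ref{hit}) to the union of any $m$ columns. There are at most $(e\Delta/m)^m\le(\Delta/k)^{2m}$ such unions, and $\Delta/k\ge D$. Hence, with probability $1-e^{-\Omega(m\Delta/k)}\ge1-e^{-k}$,
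\begin{equation}\label{fewhit}
\text{at most $m-1$ columns have more than $|X|/1000$ hit cells.}
\end{equation}

Call an internal node $Z$ of the tree of $X$ \emph{spoiled} if more than half of $C(Z)$ is hit. By (\ref{hit}), each node is spoiled with probability at most $e^{-\Omega(h/k)}\le e^{-\Omega(Dk)}$.

We walk down the tree from the root, stopping at a leaf or at a spoiled node. Suppose we are at $Z$ at time $j$. If some cells of $C(Z)$ are selected at time $j$ and are not hit, we add a uniformly random one of them to $Z$. Otherwise we stay at $Z$.

Condition on the marks outside $X$, which determine the hit cells. Each move goes to a uniformly random one of at least $h/2$ children. So a given node of depth $d$ is reached with probability at most $(2/h)^d$, whatever these marks are. The probability of reaching a spoiled node is therefore at most
\[
\sum_{d\le R}h^d\,(2/h)^d\,e^{-\Omega(Dk)}\le2^{R+1}e^{-\Omega(Dk)}\le e^{-k},
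\]
since $R=O(k)$ and $D$ is large. Until it stops, the walk moves at each time with probability at least $1-(1-2/h)^{h/2}>1/2$. Thus it reaches a leaf $Z$ within the $4R$ times with probability $1-e^{-\Omega(k)}$.

We choose the cells of $Z$. They are marked and not hit, so the cells chosen in $W_1$ and in all blocks form a partial coloring. By Lemma \ref{tree}(b) and (\ref{fewhit}), at least $c-|Z|-2(m-1)$ good columns contain at least
\[
|A_X|/10-|X|/1000-|Z|\ge0.04\Delta
\]
available cells of $A_X$. The number of uncolored classes is at most $q+m-1-|Z|=c-|Z|-2(m-1)$. This gives (c).

All the events above are determined within bounded distance of $u$ or $X$, so they can be avoided simultaneously.
\end{proof}

\subsection{Coloring the vertices that are not plain}

\begin{lem}\label{rounds}
There is a partial coloring in which all uncolored vertices are plain and each block $X$ satisfies the following. It has $O(k)$ colored vertices. If it has $n_X$ uncolored vertices, then it has $n_X$ good columns that each contain at least $0.014\Delta$ available cells.
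\end{lem}
\begin{proof}
We extend the coloring of Lemma \ref{partial} in four rounds. In Rounds 1, 2 and 3 the tasks are the uncolored vertices of $W_1\setminus Y_2$, $W_1\cap Y_2$ and $W_2$, respectively. The options of such a vertex are its available cells. In Round 4 the tasks are the classes other than the plain singletons. An option of a class $J$ is the set of its cells in a valid column, provided that all these cells are available and that they meet at most $0.9\Delta$ crooked edges in total. Such an option \emph{consumes} its column. Two options are incompatible if an edge of $H$ joins them.

For an option $o$ and a column $y$, let $b_y(o)$ be the number of cells of $y$ with a neighbor in $o$, divided by $\Delta$. We put $b_y(o)=0$ if $o$ consumes $y$. By Lemma \ref{blocks}(c), every weight is at most $0.981$.

We first find a number $s(J)$ for each task $J$ such that at least $s(J)$ options remain whatever the other tasks of the round choose, and
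\begin{equation}\label{wt}
\sum_{o\in O_J}\sum_yb_y(o)\le4s(J).
\end{equation}
For a vertex $u$ we take $s(u)=\max\{3k,|F(u)|/4\}$, and in Round 1 we replace this by $\rho\Delta/5$ if that is larger. Indeed, the vertices of $F(u)\setminus Y_1$ stay uncolored during the round of $u$. If $|F(u)|\ge12k$, then Lemma \ref{split}(c) leaves at least $|F(u)|/3-k\ge|F(u)|/4$ options. If $|F(u)|<12k$, then $u\in W_1$ and Lemma \ref{partial}(b) applies. In Round 1, Lemma \ref{partial}(a) leaves at least $\rho\Delta/4-k$ options. All neighbors of $u$ in blocks lie in $F(u)$, which gives (\ref{wt}).

For a class $J$ we take $s(J)=0.18\Delta$. By Lemmas \ref{columns}(a) and \ref{classes}, its cells meet at most $0.09\Delta^2$ crooked edges. This gives (\ref{wt}), and shows that the restriction on crooked edges excludes at most $0.1\Delta$ columns. At most $\sum_{v\in J}(e(v)+O(k))\le0.05\Delta$ edges of $G$ join $J$ to vertices other than uncolored plain vertices of its block, and each such edge excludes at most one column. So at least $c/3-0.15\Delta\ge0.18\Delta$ options remain.

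At the start of a round, call a column \emph{thin} if it contains fewer than $0.999\Delta$ available cells of plain vertices. A block has $\Delta-O(k)$ uncolored plain vertices, and they have $O(k\Delta)$ blocked cells in total. So each block has $O(k)$ thin columns. Discard every option $o$ with $b_y(o)>\gamma$ for some thin column $y$.

An edge of $G$ from $J$ to a block accounts for $O(k)$ edges of $H$ from $J$ to thin columns, and a discarded option needs more than $\gamma\Delta$ such edges. A vertex $u$ therefore loses $O(k|F(u)|/\Delta)$ options, and a class $J$ loses $O(k|J|)$ options. In both cases the loss is at most $s(J)/2$. Thus conditions (a) and (b) of Lemma \ref{load} hold with $s_J=s(J)/2$.

For a column of a block $X$, the sum in condition (c) is at most
\[
\frac2\Delta\sum_J\frac1{s(J)}\sum_{v\in J}d_X(v).
\]
In Rounds 1 and 4 we have $s(J)=\Omega(\Delta)$, so this is $O(k/\Delta)$. In Round 2 it is at most $2\rho K$ by Lemma \ref{split}(d). In Round 3 we have $s(u)\ge k/(4\rho)$, so it is at most $8\rho K$. All these bounds are at most $\lambda$, and we color the tasks by Lemma \ref{load}.

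Consider a reserved column that is not consumed, and count its available cells of plain vertices. If it is thin at the start of a round, it loses at most $3\gamma\Delta$ of them in that round. Otherwise it retains at least $(0.999-0.981-3\gamma)\Delta>0.016\Delta$. After four rounds it still has at least $(0.016-12\gamma)\Delta>0.014\Delta$. Each class colored in Round 4 consumes one column, so at least $n_X$ reserved columns of $X$ are not consumed.
\end{proof}

\subsection{Coloring the plain vertices}

We finish with the Latin transversal argument of Erd\H os and Spencer \cite{ES}, using switchings to deal with the missing cells as in Coulson and Perarnau \cite{CP}.

In each block $X$, keep only the $n_X$ uncolored vertices, the $n_X$ columns given by Lemma \ref{rounds}, and their available cells. Each vertex lacks a cell in at most $e(v)+O(k)\le2\eps\Delta$ of the columns, and each column has at least $0.014\Delta$ cells. By Hall's Theorem there is a \emph{system}, that is, a set of cells with exactly one from each remaining vertex and each remaining column of every block. A system spans no straight edge. Choose a system uniformly at random.

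For each crooked edge $aa'$ between remaining cells, consider the event that the system contains $a$ and $a'$. Let $\Gamma(aa')$ consist of the events whose edges meet the list or the column of $a$ or of $a'$. A plain vertex meets at most $3\eps\Delta^2$ crooked edges by Lemma \ref{columns}(a), and a good column meets at most $\eps\Delta^2$. So $|\Gamma(aa')|\le8\eps\Delta^2$.

Fix a set of events outside $\Gamma(aa')$, and consider only the systems that avoid them. Take such a system containing $a$, where $a$ lies in $L(v)$ and in column $y$. The system has at least $0.014\Delta-2\eps\Delta-2\ge0.01\Delta$ cells $b\ne a,a'$ in the same block such that, if $b$ lies in $L(p)$ and in column $y'$, then the cells in $L(p)\cap y$ and $L(v)\cap y'$ are both available. Replace $a$ and $b$ by these two cells.

The new cells lie in the list or the column of $a$, so the new system still avoids the fixed events. It contains $a'$ if the old one did, and together with $a$ it determines the old one. Applying this to $a$ and then to $a'$ shows that the conditional probability of containing both is at most $(0.01\Delta)^{-2}$. Since
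\[
4\cdot8\eps\Delta^2\cdot(0.01\Delta)^{-2}<1,
\]
the Local Lemma gives a system that spans no edge of $H$. Adding it to the partial coloring yields a coloring of $G$. This contradiction proves Theorem \ref{cover}.\qed

\section{Discussion}

We now show that the quadratic loss is unavoidable. The construction extends the gadget with which Emden-Weinert, Hougardy and Kreuter \cite{EHK} force an independent set to be monochromatic. We place many independent sets in one gadget, so that a few extra colors can release only a small fraction of them.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put
\[
s=\lceil6\Delta/k\rceil,\qquad j=\lfloor k^2/(14\Delta)\rfloor,\qquad t=\lfloor j/24\rfloor=\lfloor k^2/(336\Delta)\rfloor .
\]
Then $1\le j<q$, $js\le k/2$ and $t+1<q/6$.

Let $\Lambda$ be a graph of maximum degree at most $3\Delta$. For each $v\in V(\Lambda)$ take a \emph{gadget}: a complete $q$-partite graph with $j$ parts $I_1(v),\dots,I_j(v)$ of size $s$ and $q-j$ parts of size $1$. For each $uv\in E(\Lambda)$ and each $i\le j$, add one edge between $I_i(u)$ and $I_i(v)$. Spread the ends evenly, so that each vertex receives at most $\lceil3\Delta/s\rceil\le\lceil k/2\rceil$ new edges. The resulting graph $G(\Lambda)$ has maximum degree at most $q-1+js+\lceil k/2\rceil\le\Delta$.

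Assign a list of $q+t$ colors to each $v\in V(\Lambda)$, and give it to every vertex of the gadget of $v$. In a proper coloring of $G(\Lambda)$ from these lists, at most $t$ parts of each gadget are not monochromatic. So for some $i$, the set $I_i(v)$ is monochromatic for all but a fraction $t/j\le1/24$ of the vertices $v$. This gives a proper list coloring of at least $23/24$ of the vertices of $\Lambda$.

Let $\Lambda$ be complete $q$-partite with parts of size $3$, and let $G_1=G(\Lambda)$. If $f$ is a $q$-coloring of $\Lambda$, then coloring $I_i(v)$ with $f(v)+i$ modulo $q$ extends to a $q$-coloring of $G_1$. So $\chi(G_1)=q$. As in Kierstead \cite{Kie}, take three disjoint sets of $\lceil(q+t)/2\rceil$ colors, and give the three vertices of each part of $\Lambda$ lists of size $q+t$ inside the three pairwise unions. A coloring of $23/24$ of the vertices of $\Lambda$ covers at least $7q/8$ parts completely, and each of these needs two colors of its own. This requires $7q/4\le3(q+t+1)/2$, contrary to $t+1<q/6$. Hence $\chi_l(G_1)>q+t$.

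Let $G_2=G(K_{3q})$. Since $23q/8>q+t$, identical lists show that $\chi(G_2)>q+t$. A closed neighborhood $N[u]$ in $G_2$ induces the union of a subgraph of a gadget and a graph on at most $\lceil k/2\rceil+1\le q$ vertices, and these share only $u$. Each gadget contains $K_q$, so $\loc(G_2)=q$.
\end{proof}

We made no attempt to optimize the constant $C$, and our value is very large.

\begin{prob}
For $\sqrt\Delta\ll k\ll\Delta$, what is the best constant in Theorem \ref{main}? Is it the same for $\chi$, $\chi_l$ and $\DP$?
\end{prob}

The signed graphs of \cite{WQ} may have two edges of opposite signs between the same pair of vertices. Then two lists are joined by a union of two matchings, and our description of the blocks no longer applies.

\begin{prob}
Does Theorem \ref{signed} remain true when such pairs of edges are allowed and are counted twice in the degree?
\end{prob}

\end{document}
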